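\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{Derived equivalence, real loci and the Smith--Thom inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that maximality of a smooth projective real variety is not a derived invariant, even among real forms of one complex variety. In every dimension at least three, the Euler characteristic is, up to a scalar, the only linear combination of the mod $2$ Betti numbers of the real locus that is a derived invariant.
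\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Mukai's work on abelian varieties (cf.~\cite{Mu81}, \cite{Mu87}) it has been known that non-isomorphic varieties can have equivalent derived categories, and one asks how much topology such an equivalence preserves. Over $\C$, a conjecture attributed to M.~Kontsevich predicts that it preserves the Hodge numbers, hence the Betti numbers. This was proved for threefolds by M.~Popa and C.~Schnell (cf.~\cite{PS}). The case of fourfolds was obtained recently from the derived invariance of the signature, by an argument reported by B.~Antieau and refined by R.~Abuaf (cf.~\cite{Ab}).

Over $\R$ the corresponding question concerns the real locus. In this article a \emph{real variety} is a smooth, projective, geometrically connected scheme $X$ over $\R$. Two real varieties are \emph{derived equivalent} if there is an exact $\R$-linear equivalence $D^b(X)\simeq D^b(Y)$. For a space $M$ we put $b_i(M)=\dim H_i(M,\F_2)$ and $b_*(M)=\sum_i b_i(M)$. The basic constraint on the real locus is the Smith--Thom inequality (cf.~\cite{DK})
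\begin{equation}\label{smith}
 b_*(X(\R))\le b_*(X(\C)),
\end{equation}
which for curves is Harnack's bound. One calls $X$ \emph{maximal}, or an $M$-variety, when equality holds.

The earlier results point towards invariance. Derived equivalent real curves of genus one are isomorphic (B.~Antieau, D.~Krashen and M.~Ward, \cite{AKW}). Derived equivalent real K3 surfaces have diffeomorphic real loci (B.~Hassett and Y.~Tschinkel, \cite{HT}). L.~Fu showed in \cite{Fu} that maximality is a motivic property and that it passes from a variety to many of its moduli spaces of sheaves. On the other hand, the existence of a rational point over $\Q$ is not a derived invariant (cf.~\cite{AAFH}). To our knowledge it has remained open whether the derived category of a real variety determines its maximality, or the Betti numbers of its real locus. We answer both questions.

\begin{thm}\label{MT1}
For every $n\ge 7$ there are real varieties $X$, $Y$ of dimension $n$, with trivial canonical bundle, such that

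$(i)$~$X$ and $Y$ are derived equivalent;

$(ii)$~$X_\C$ and $Y_\C$ are isomorphic;

$(iii)$~$X$ is maximal and $Y$ is not.
\end{thm}

\begin{thm}\label{MT2}
Let $n\ge 3$ and $c_0,\dots,c_n\in\Q$. The function
\[
 \ell(X)=\sum_{i=0}^n c_i\,b_i(X(\R))
\]
is a derived invariant of real varieties of dimension $n$ if and only if there is $c\in\Q$ with $\ell(X)=c\,\chi(X(\R))$ for all of them.
\end{thm}

In particular, from dimension three on, no individual Betti number $b_i(X(\R))$, $0\le i\le n$, is a derived invariant. This includes the number of connected components.

The positive half of Theorem~\ref{MT2} rests on a comparison of two actions of complex conjugation on even cohomology. A derived equivalence need not commute with the topological action. It does commute with the composite of that action and the $\lambda$-operation of index $-1$. The same operation occurs in the Mukai pairing, the two occurrences cancel, and what remains is a quadratic form of signature $\pm\chi(X(\R))$.

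The negative statements all come from dual abelian schemes over an elliptic curve. The real locus of an abelian variety is an extension of a finite group by a torus, and duality essentially exchanges the lattices that govern these two parts. A mod $2$ representation $V$ of the monodromy therefore contributes its exterior algebra $\ext V$ on one side and the permutation module $\F_2[V]$ on the other. These modules have the same dimension, but their invariants need not. Dual abelian fibrations have been used before against derived invariance: by C.~Schnell for the fundamental group (cf.~\cite{Sch}), and by N.~Addington, D.~Bragg and A.~Petrov for Hodge numbers in positive characteristic (cf.~\cite{AB}).

The examples have three further properties (cf.~Remark~\ref{more}).

$1)$~The two varieties in each pair have isomorphic rational Hodge structures, compatibly with complex conjugation.

$2)$~If the dimension is allowed to grow, the quotient $b_*(Y(\R))/b_*(Y(\C))$ in Theorem~\ref{MT1} can be made arbitrarily small.

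$3)$~The two varieties are not L-equivalent over $\R$, although in Theorem~\ref{MT1} they become isomorphic over $\C$.

We do not know whether the bounds $7$ and $3$ are optimal. Our examples are not simply connected.

Section~\ref{secteuler} proves the invariance of the Euler characteristic. In Section~\ref{sectdual} we attach a pair of derived equivalent varieties to a real abelian variety with an automorphism of finite order, and we compute their Betti numbers. Sections~\ref{sectthree} and~\ref{sectseven} apply this to threefolds and to sevenfolds. The two theorems are deduced in Section~\ref{sectmain}. The facts we need on real abelian varieties are collected in Appendix~\ref{sectapp}.

\section{The Euler characteristic and the twisted conjugation}\label{secteuler}

In this section we express $\chi(X(\R))$ as the signature of a form that derived equivalences preserve. The argument is a real variant of the proof that the signature is a derived invariant (cf.~\cite{Ab}).

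\subsection{The two conjugations}

Let $X$ be a real variety of dimension $n$ and let $\sigma$ be complex conjugation on $X(\C)$. Put $F=\sigma^*$ on $H^*(X(\C),\R)$ and
\[
 H^{\rm ev}(X)=\bigoplus_p H^{2p}(X(\C),\R).
\]
Let $\Psi$ act on $H^{2p}$ by $(-1)^p$. Then $F$ and $\Psi$ are commuting involutive ring automorphisms of $H^{\rm ev}(X)$, and we set
\[
 \iota=\Psi F.
\]
This is the action of conjugation on $\bigoplus_p H^{2p}(X(\C),(2\pi i)^p\R)$. The description of this Tate twist by the $\lambda$-operations, which act on the $p$-th summand with weight $p$, is that of A.~Connes and C.~Consani (cf.~\cite{CC}, \S4).

A vector bundle $\mathcal E$ defined over $\R$ satisfies $\sigma^*\mathcal E\cong\overline{\mathcal E}$ on $X(\C)$. Hence $Fc_p(\mathcal E)=(-1)^pc_p(\mathcal E)$, that is,
\begin{equation}\label{chern}
 \iota\, c_p(\mathcal E)=c_p(\mathcal E).
\end{equation}

\subsection{A signature formula}

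Assume that $n=2m$ is even. Then $\sigma$ preserves the orientation of $X(\C)$, so
\[
 Q_X(v,w)=\int_{X(\C)}F(v)\,w
\]
is a nondegenerate symmetric form on $H^{\rm ev}(X)$. The next lemma is a classical case of the equivariant signature theorem (cf.~\cite{AS}, \cite{DK}). We include a proof by Hodge theory.

\begin{lem}\label{sign}
The signature of $Q_X$ is $(-1)^m\chi(X(\R))$.
\end{lem}

\begin{proof}
Let $h$ be the class of an ample line bundle defined over $\R$. Since $Fh=-h$, the primitive cohomology is stable under $F$. The $\C$-linear extension of $F$ exchanges $H^{p,q}$ and $H^{q,p}$, because $\sigma$ is antiholomorphic. For $0\le k\le m$ let $t_k$ be the trace of $F$ on the primitive part $P^{k,k}$ of $H^{k,k}$. The Lefschetz fixed point formula and the Lefschetz decomposition give
\begin{equation}\label{lef}
 \chi(X(\R))=\sum_p\tr(F|H^{p,p})
 =\sum_{k=0}^m\ \sum_{j=0}^{2m-2k}(-1)^j\,t_k=\sum_{k=0}^m t_k .
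\end{equation}

For $2p<n$ the form $Q_X$ is hyperbolic on $H^{2p}\oplus H^{2n-2p}$, so only $H^{n}$ contributes to the signature. This space is the orthogonal sum of the $F$-stable subspaces
\[
 W^{p,q}=h^{m-k}\,(P^{p,q}+P^{q,p})_\R,\qquad p\ge q,\quad p+q=2k\le n.
\]
By the Hodge--Riemann relations the cup product form is definite on each of them. Its sign $\epsilon_{p,q}$ satisfies $\epsilon_{k,k}=(-1)^k$. As $F$ is an isometric involution, the signature of $Q_X$ on $W^{p,q}$ is $\epsilon_{p,q}\tr(F|W^{p,q})$. This is $0$ for $p\neq q$, and it is $(-1)^k(-1)^{m-k}t_k$ for $p=q=k$. Summing and using \eqref{lef} proves the lemma.
\end{proof}

\subsection{Derived invariance}

\begin{prop}\label{euler}
Derived equivalent real varieties $X$, $Y$ satisfy $\chi(X(\R))=\chi(Y(\R))$.
\end{prop}

\begin{proof}
By Orlov's theorem the equivalence has a kernel $\cK\in D^b(X\times_\R Y)$ (\cite{Or03}, Theorem~3.2.1). The complexification of $\cK$ defines an equivalence $D^b(X_\C)\simeq D^b(Y_\C)$ (\cite{Or02}, Lemma~2.12). Thus $X$ and $Y$ have the same dimension $n$ (\cite{Hu}, Proposition~4.1). If $n$ is odd, both real loci are closed manifolds of odd dimension, possibly empty, and both Euler characteristics vanish. Assume that $n$ is even.

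Let $p$, $q$ be the projections of $X\times Y$ to $X$ and $Y$, and put
\[
 \Phi(v)=q_*(p^*v\cdot\kappa),\qquad \kappa=\ch(\cK)\sqrt{\td(X\times Y)}.
\]
By \cite{Hu}, Propositions~5.33 and~5.44, the map $\Phi:H^{\rm ev}(X)\to H^{\rm ev}(Y)$ is an isomorphism and preserves the Mukai pairing
\[
 \langle v,w\rangle=\int\Psi(v)\,w\,e^{c_1/2}.
\]
An equivalence commutes with the Serre functors, so $\Phi$ intertwines the multiplications by $e^{-c_1(X)}$ and $e^{-c_1(Y)}$. Taking logarithms of these unipotent operators, we see that $\Phi$ intertwines the multiplications by $c_1(X)$ and $c_1(Y)$. It therefore preserves
\[
 B(v,w)=\langle v,e^{-c_1/2}w\rangle=\int\Psi(v)\,w .
\]

Next we check that $\Phi$ commutes with $\iota$. One has $\iota p^*=p^*\iota$, and $\iota\kappa=\kappa$ by \eqref{chern}. Conjugation multiplies the orientation of the fibre $X(\C)$ of $q$ by $(-1)^n$, and $q_*$ lowers degrees by $2n$. Hence $Fq_*=(-1)^nq_*F$ and $\Psi q_*=(-1)^nq_*\Psi$, so that $\iota q_*=q_*\iota$.

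It follows that $\Phi$ preserves the form $B(\iota v,w)$. Since $\Psi\iota=F$, this says that $\Phi$ is an isometry from $Q_X$ to $Q_Y$. Lemma~\ref{sign} concludes the proof.
\end{proof}

\section{Dual abelian schemes and their real loci}\label{sectdual}

In this section we construct the derived equivalent pairs and reduce the computation of their Betti numbers to linear algebra over $\F_2$. We fix a cyclic group $\Gamma$ of order $r$ with generator $\gamma$.

\subsection{Lattices}

A \emph{$\Gamma$-abelian variety} is an abelian variety $A$ over $\R$ on which $\Gamma$ acts by group automorphisms defined over $\R$. Its lattice $\Lambda=H_1(A(\C),\Z)$ carries commuting actions of $\sigma$ and $\gamma$, and $A(\C)=\Lambda_\R/\Lambda$ equivariantly. We put
\[
 \Lambda^\pm=\ker(\sigma\mp1:\Lambda\to\Lambda),\qquad
 \pi(\Lambda)=\Lambda^-/(1-\sigma)\Lambda .
\]
The dual $\hat A=\Pic^0(A)$ is a $\Gamma$-abelian variety, with $\gamma$ acting by $L\mapsto(\gamma^{-1})^*L$. We shall use two facts, proved in Appendix~\ref{sectapp}.

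\begin{itemize}
\item Every lattice with commuting actions of an involution $\sigma$ and of $\Gamma$, such that $\Lambda^+_\Q\cong\Lambda^-_\Q$ as $\Q[\Gamma]$-modules, is the lattice of a $\Gamma$-abelian variety (Proposition~\ref{exist}).
\item The lattice of $\hat A$ is (Proposition~\ref{duallat})
\begin{equation}\label{hat}
 \hat\Lambda=\Hom(\Lambda,\Z),\qquad \sigma f=-f\circ\sigma,\qquad \gamma f=f\circ\gamma^{-1}.
\end{equation}
\end{itemize}

For a $\Gamma$-lattice $N$ we write $N^\vee$ for the contragredient lattice. A linear form $f$ satisfies $f\circ\sigma=-f$ exactly when it vanishes on $\Lambda^+$. Hence
\begin{equation}\label{hatplus}
 \hat\Lambda^+=(\Lambda/\Lambda^+)^\vee .
\end{equation}

For a finite $\Gamma$-set $S$ we denote by $\F_2[S]$ the permutation module with basis $S$. This applies in particular to the set underlying a finite $\Gamma$-module.

\begin{lem}\label{fibre}
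There are isomorphisms of $\F_2[\Gamma]$-modules
\begin{align*}
 H_i(A(\C),\F_2)&\cong\ext^i(\Lambda/2\Lambda),\\
 H_i(A(\R),\F_2)&\cong\F_2[\pi(\Lambda)]\otimes\ext^i(\Lambda^+/2\Lambda^+).
\end{align*}
\end{lem}

\begin{proof}
The first is the usual description of the homology of a torus. Taking cohomology of the group $\{1,\sigma\}$ in the sequence $0\to\Lambda\to\Lambda_\R\to A(\C)\to0$ gives a $\Gamma$-equivariant exact sequence
\[
 0\to\Lambda^+_\R/\Lambda^+\to A(\R)\to\pi(\Lambda)\to0 .
\]
So the components of $A(\R)$ are indexed by $\pi(\Lambda)$, and each is a translate of the torus $T=\Lambda^+_\R/\Lambda^+$. Translation identifies the homology of a component with that of $T$. The identification is independent of the translation chosen, since $T$ is connected. As $\gamma$ is a group automorphism, these identifications are compatible with $\gamma$. This gives the second isomorphism.
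\end{proof}

\subsection{The varieties $X(A)$}

Let $E$ be the real elliptic curve $\C/(\Z+i\Z)$ with conjugation $z\mapsto\bar z$. Its real locus consists of the two circles $\operatorname{Im}z=0$ and $\operatorname{Im}z=\frac12$. In particular $E$ is maximal.

\begin{defn}
For a $\Gamma$-abelian variety $A$ we set
\[
 X(A)=(A\times E)/\Gamma,\qquad \gamma(a,z)=(\gamma a,\,z+1/r).
\]
\end{defn}

The action is free and defined over $\R$, so $X(A)$ is a real variety of dimension $\dim A+1$.

\begin{prop}\label{equiv}
For every real variety $Z$, the varieties $X(A)\times Z$ and $X(\hat A)\times Z$ are derived equivalent.
\end{prop}

\begin{proof}
Let $B=E/\Gamma$. The group $\Gamma$ acts on $A$ by group automorphisms, so the constant abelian scheme $A\times E\to E$ descends along the \'etale cover $E\to B$ to an abelian scheme $X(A)\to B$. Formation of the dual abelian scheme commutes with base change. The dual of $X(A)\to B$ is therefore obtained by descending $\hat A\times E$ along the dual action, and so it is $X(\hat A)\to B$. Likewise $X(A)\times Z$ and $X(\hat A)\times Z$ are dual abelian schemes over $B\times Z$.

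Mukai's theorem (\cite{Mu87}, Theorem~1.1) states that the Poincar\'e bundle induces an equivalence between the derived categories of an abelian scheme and of its dual. Here the Poincar\'e bundle is defined over $\R$, so the equivalence is $\R$-linear.
\end{proof}

\subsection{Betti numbers}

For a real variety $X$ we put $P_X(t)=\sum_i b_i(X(\R))\,t^i$.

\begin{prop}\label{betti}
Let $A$ be a $\Gamma$-abelian variety with lattice $\Lambda$ and let $X=X(A)$. Then
\begin{align}
 P_X(t)&=2(1+t)\sum_i\dim\Big(\F_2[\pi(\Lambda)]\otimes\ext^i(\Lambda^+/2\Lambda^+)\Big)^{\Gamma}\,t^i,\label{real}\\
 b_*(X(\C))&=4\dim\big(\ext(\Lambda/2\Lambda)\big)^\Gamma.\label{complex}
\end{align}
\end{prop}

\begin{proof}
Let $N$ be a closed manifold with a $\Gamma$-action, and let $\gamma$ act on $\R/\Z$ by translation by $1/r$. Then $M(N)=(N\times\R/\Z)/\Gamma$ fibres over a circle, with fibre $N$ and monodromy $\gamma^{\pm1}$. The kernel and the cokernel of $\gamma-1$ on $H_i(N,\F_2)$ have the same dimension, so the Wang sequence gives
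\begin{equation}\label{wang}
 \sum_i b_i(M(N))\,t^i=(1+t)\sum_i\dim H_i(N,\F_2)^\Gamma\,t^i .
\end{equation}
The action on $E(\C)$ does not change $\operatorname{Im}z$. Thus $X(\C)\cong M(A(\C))\times S^1$, and \eqref{complex} follows from \eqref{wang} and Lemma~\ref{fibre}.

The class of $(a,z)$ is a real point of $X$ if and only if $(\sigma a,\bar z)=(\gamma^ja,z+j/r)$ for some $j$. Comparing the real parts of the second coordinates in $\R/\Z$ shows that $r$ divides $j$. Hence
\[
 X(\R)=(A(\R)\times E(\R))/\Gamma .
\]
Each of the two circles of $E(\R)$ is stable under $\Gamma$, so $X(\R)$ is the disjoint union of two copies of $M(A(\R))$. Now \eqref{real} follows from \eqref{wang} and Lemma~\ref{fibre}.
\end{proof}

\section{Two pairs of threefolds}\label{sectthree}

In this section $\Gamma=\Z/2$. We give two examples. In the first, the real loci have the same total Betti number but different numbers of components. In the second, they have the same number of components but different total Betti numbers.

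Let $R=\Z[\Gamma]$, and let $D=\Z^2$ with $\gamma={\rm diag}(1,-1)$. Both lattices are self-dual, and $R_\Q\cong D_\Q$. The action on $D/2D$ is trivial, while
\[
 \sum_i\dim\big(\ext^i(R/2R)\big)^\Gamma\,t^i=1+t+t^2 .
\]

\begin{prop}\label{three}
There are two pairs $(X_1,Y_1)$, $(X_2,Y_2)$ of derived equivalent real threefolds whose real loci have the following Betti numbers:
\[
\begin{array}{c|cccc}
 & b_0&b_1&b_2&b_3\\ \hline
 X_1(\R)&8&16&16&8\\
 Y_1(\R)&6&18&18&6\\ \hline
 X_2(\R)&4&8&8&4\\
 Y_2(\R)&4&12&12&4
\end{array}
\]
\end{prop}

\begin{proof}
In each case we specify a lattice $\Lambda$ of rank $4$ with $\Lambda^+\cong R$ and $\Lambda^-\cong D$. We let $A$ be a $\Gamma$-abelian surface with this lattice and take the pair $(X(A),X(\hat A))$. It is derived equivalent by Proposition~\ref{equiv}.

For the first pair let $\Lambda=R\oplus D$, with $\sigma=1$ on $R$ and $\sigma=-1$ on $D$. Then $\pi(\Lambda)=D/2D$ consists of four fixed points. By \eqref{hat} one has $\hat\Lambda^+\cong D$ and $\pi(\hat\Lambda)\cong R/2R$, a set with three orbits. Formula \eqref{real} gives
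\[
 P_{X_1}=8(1+t)(1+t+t^2),\qquad P_{Y_1}=6(1+t)^3 .
\]

For the second pair let $\Lambda$ have basis $u,v,f,w$, and define commuting involutions by
\[
\begin{array}{llll}
 \sigma u=v,&\sigma v=u,&\sigma f=f,&\sigma w=-w,\\
 \gamma u=u,&\gamma v=v,&\gamma f=u+v-f,&\gamma w=-w.
\end{array}
\]
The lattice $\Lambda^+$ has basis $f,\gamma f$, so it is isomorphic to $R$. The lattice $\Lambda^-$ has basis $u-v,w$, so it is isomorphic to $D$. The quotient $\Lambda/\Lambda^+$ has as basis the classes of $u$ and $w$. It is isomorphic to $D$, and so $\hat\Lambda^+\cong D$ by \eqref{hatplus}.

As a module over $\{1,\sigma\}$, the lattice $\Lambda$ is the sum of one regular, one trivial and one sign representation. By \eqref{hat} the same holds for $\hat\Lambda$. Hence $\pi(\Lambda)$ and $\pi(\hat\Lambda)$ are groups of order two, on which $\Gamma$ necessarily acts trivially. Formula \eqref{real} gives
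\[
 P_{X_2}=4(1+t)(1+t+t^2),\qquad P_{Y_2}=4(1+t)^3 . \qedhere
\]
\end{proof}

\section{A maximal variety with a non-maximal partner}\label{sectseven}

In this section $\Gamma=\Z/4$ and $\Gamma'=\langle\gamma^2\rangle$. We first compare the functors $V\mapsto\ext V$ and $V\mapsto\F_2[V]$ on mod $2$ representations. We then realize their difference geometrically.

\subsection{Exterior algebras and permutation modules}

For $1\le k\le4$ let $J_k=\F_2[\gamma]/(\gamma+1)^k$ be the Jordan block of size $k$. These modules are self-dual, so
\begin{equation}\label{min}
 \dim(J_a\otimes J_b)^\Gamma=\dim\Hom_\Gamma(J_a,J_b)=\min(a,b).
\end{equation}
Moreover $J_2=\F_2[\Gamma/\Gamma']$. Hence for every finite $\F_2[\Gamma]$-module $N$
\begin{equation}\label{ind}
 \dim(J_2\otimes N)^\Gamma=\dim N^{\Gamma'} .
\end{equation}

\begin{lem}\label{invol}
Let $V$ be a finite-dimensional representation over $\F_2$ of a group of order two. Then $\ext V\cong\F_2[V]$ as ungraded representations.
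\end{lem}

\begin{proof}
Both functors take direct sums to tensor products, so we may assume that $V$ is trivial of dimension one or is the regular representation. In the first case both sides are trivial of dimension two. In the second case both are the sum of two trivial representations and one regular representation.
\end{proof}

The next lemma shows that this fails for groups of order four. Put
\[
 V_+=J_3\oplus J_3,\qquad V_-=(J_1\oplus J_2)\oplus(J_1\oplus J_2).
\]

\begin{lem}\label{count}
One has $\ext V_-\cong\F_2[V_-]$ and
\[
 \dim\big(\F_2[V_-]\otimes\ext V_+\big)^\Gamma=1344,\qquad
 \dim\big(\F_2[V_+]\otimes\ext V_-\big)^\Gamma=1312 .
\]
The sets $V_-$ and $V_+$ have $40$ and $22$ orbits respectively.
\end{lem}

\begin{proof}
The group $\Gamma'$ acts trivially on $V_-$. Of the $64$ elements of $V_-$, exactly $16$ are fixed by $\gamma$, and the others form $24$ orbits of size two. By Lemma~\ref{invol},
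\[
 \ext V_-\cong\F_2[V_-]\cong J_1^{\oplus16}\oplus J_2^{\oplus24}.
\]
By \eqref{ind}, the two dimensions to be computed are the values of
\begin{equation}\label{formula}
 16\dim N^\Gamma+24\dim N^{\Gamma'}
\end{equation}
at $N=\ext V_+$ and at $N=\F_2[V_+]$.

The elements $1,\gamma,\gamma^2,\gamma^3$ fix $64,4,16,4$ points of $V_+$. Counting orbits by Burnside's formula, we get
\[
 \dim\F_2[V_+]^\Gamma=\frac{64+4+16+4}{4}=22,\qquad
 \dim\F_2[V_+]^{\Gamma'}=\frac{64+16}{2}=40 .
\]
Lemma~\ref{invol}, applied to $\Gamma'$, gives $\dim(\ext V_+)^{\Gamma'}=40$ as well.

It remains to find $\dim(\ext V_+)^\Gamma$. The module $\ext^3J_3$ is trivial and $\ext^2J_3$ is dual to $J_3$. Thus $\ext J_3\cong J_1^{\oplus2}\oplus J_3^{\oplus2}$. Since $\ext V_+=\ext J_3\otimes\ext J_3$, formula \eqref{min} gives
\[
 \dim(\ext V_+)^\Gamma=4\cdot1+8\cdot1+4\cdot3=24 .
\]
The two values of \eqref{formula} are $16\cdot24+24\cdot40=1344$ and $16\cdot22+24\cdot40=1312$.
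\end{proof}

\subsection{The sevenfolds}

For a $\Gamma$-abelian variety $A$, let $A^{\rm tw}$ be its quadratic twist. This is the same complex abelian variety, with the same $\Gamma$-action, and with real structure $-\sigma$. Twisting is an involution, and by \eqref{hat} it commutes with passage to the dual.

Consider the $\Gamma$-lattices of rank three
\[
 I=\Z[\gamma]/(1+\gamma+\gamma^2+\gamma^3),\qquad
 M=\Z[\gamma]/(1+\gamma)\oplus\Z[\gamma]/(1+\gamma^2).
\]
The Chinese remainder theorem gives $I_\Q\cong M_\Q$, whereas
\begin{equation}\label{red}
 I/2I\cong J_3,\qquad M/2M\cong J_1\oplus J_2 .
\end{equation}
Let $A_1$ be a $\Gamma$-abelian threefold with lattice $I\oplus M$, where $\sigma=1$ on $I$ and $\sigma=-1$ on $M$. We set
\[
 A=A_1\times(\hat A_1)^{\rm tw},\qquad X_0=X(A),\qquad Y_0=X(\hat A).
\]

\begin{prop}\label{seven}
The real sevenfolds $X_0$, $Y_0$ are derived equivalent, have trivial canonical bundle, and become isomorphic over $\C$. One has
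\[
 b_*(X_0(\C))=b_*(X_0(\R))=5376,\qquad b_*(Y_0(\R))=5248 .
\]
The real loci $X_0(\R)$ and $Y_0(\R)$ have $80$ and $44$ connected components respectively.
\end{prop}

\begin{proof}
The derived equivalence is Proposition~\ref{equiv}. By biduality there are $\Gamma$-equivariant isomorphisms over $\R$
\begin{equation}\label{twist}
 \hat A\cong\hat A_1\times A_1^{\rm tw}\cong A^{\rm tw},
\end{equation}
the second of which exchanges the factors. Hence $Y_0\cong X(A^{\rm tw})$, which has the same complexification as $X_0$.

By \eqref{hat} the lattice of $A$ is $\Lambda=\Lambda^+\oplus\Lambda^-$, with
\[
 \Lambda^+=I\oplus I^\vee,\qquad\Lambda^-=M\oplus M^\vee .
\]
The tangent space of $A(\C)$ at the origin is $\Lambda^+\otimes\C$. On it $\gamma$ has determinant $\det(\gamma|I)\det(\gamma|I^\vee)=1$. A nonzero translation-invariant form of top degree on $A\times E$, defined over $\R$, is therefore $\Gamma$-invariant, and it trivializes the canonical bundle of $X_0$. The same argument applies to $Y_0$.

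By \eqref{red} and the self-duality of Jordan blocks,
\[
 \Lambda^+/2\Lambda^+\cong V_+,\qquad \pi(\Lambda)=\Lambda^-/2\Lambda^-\cong V_- .
\]
By \eqref{twist}, passing from $A$ to $\hat A$ exchanges these two modules. Proposition~\ref{betti} and Lemma~\ref{count} now give
\begin{align*}
 b_*(X_0(\C))&=4\dim\big(\ext V_-\otimes\ext V_+\big)^\Gamma=4\cdot1344,\\
 b_*(X_0(\R))&=4\dim\big(\F_2[V_-]\otimes\ext V_+\big)^\Gamma=4\cdot1344,\\
 b_*(Y_0(\R))&=4\dim\big(\F_2[V_+]\otimes\ext V_-\big)^\Gamma=4\cdot1312 .
\end{align*}
Setting $t=0$ in \eqref{real}, the numbers of components are $2\cdot40$ and $2\cdot22$.
\end{proof}

\section{Proof of Theorems \ref{MT1} and \ref{MT2}}\label{sectmain}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Take $X=X_0\times E^{n-7}$ and $Y=Y_0\times E^{n-7}$. They are derived equivalent by Proposition~\ref{equiv}. By Proposition~\ref{seven} they have trivial canonical bundle and isomorphic complexifications. Since $b_*(E(\R))=b_*(E(\C))=4$, the K\"unneth formula gives
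\[
 b_*(X(\R))=b_*(X(\C))=b_*(Y(\C))=5376\cdot4^{n-7},
\]
while $b_*(Y(\R))=5248\cdot4^{n-7}$. So \eqref{smith} is an equality for $X$ and is strict for $Y$.
\end{proof}

For the second theorem we use products to propagate examples from low dimension, in the manner of D.~Kotschick and S.~Schreieder (cf.~\cite{KoS}).

\begin{proof}[Proof of Theorem~\ref{MT2}]
The condition is sufficient by Proposition~\ref{euler}. To prove that it is necessary, let
\[
 \cP_d=\Big\{\sum_{i=0}^d a_it^i\ \Big|\ a_i\in\Q,\ a_i=a_{d-i}\Big\}.
\]
This space has the basis
\[
 e_{d,j}=t^j(1+t)^{d-2j},\qquad 0\le 2j\le d.
\]
By Poincar\'e duality, $P_Z\in\cP_d$ for every real variety $Z$ of dimension $d$. One has $P_{\PP^1}=1+t$ and $P_{\PP^2}=(1+t)^2-t$. It follows that the polynomials $P_Z$, for $Z$ a $d$-dimensional product of copies of $\PP^1$ and $\PP^2$, span $\cP_d$.

Regard $\ell$ as a linear form on $\cP_n$, and assume that it is a derived invariant. The threefolds of Proposition~\ref{three} satisfy
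\[
 P_{X_1}-P_{Y_1}=2e_{3,0}-8e_{3,1},\qquad P_{X_2}-P_{Y_2}=-4e_{3,1},
\]
and these two differences span $\cP_3$. By Proposition~\ref{equiv}, $\ell$ vanishes on $(P_{X_k}-P_{Y_k})P_Z$ for $k=1,2$ and every $Z$ of dimension $n-3$. Hence $\ell$ vanishes on $\cP_3\cdot\cP_{n-3}$.

This set contains every $e_{n,j}$ with $2j<n$. Indeed, if $n-2j\ge3$ then $e_{n,j}=e_{3,0}\,e_{n-3,j}$. If $n-2j$ is $1$ or $2$, then $j\ge1$ and $e_{n,j}=e_{3,1}\,e_{n-3,j-1}$. These elements span the kernel of evaluation at $t=-1$ on $\cP_n$. So $\ell$ is a multiple of that evaluation, and $P_X(-1)=\chi(X(\R))$.
\end{proof}

\begin{rem}\label{more}
$(i)$~A $\Gamma$-invariant polarization defined over $\R$ gives an equivariant isogeny $A\to\hat A$, and thus a morphism $X(A)\to X(\hat A)$ over $\R$. The rational cohomology of $X(A)(\C)$ is the $\Gamma$-invariant part of that of $(A\times E)(\C)$, so this morphism induces an isomorphism on rational cohomology. The two varieties therefore have the same rational Hodge structures with the same action of $F$. Their archimedean local factors (cf.~\cite{Se}) are equal, and the examples are consistent with Kontsevich's conjecture.

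$(ii)$~The powers $X_0^k$ and $Y_0^k$ are dual abelian schemes over $(E/\Gamma)^k$, so they are derived equivalent. The first is maximal. For the second, the quotient of the two sides of \eqref{smith} is $(5248/5376)^k=(41/42)^k$, which tends to $0$.

$(iii)$~Two varieties are called L-equivalent if the difference of their classes in the Grothendieck ring of varieties is annihilated by a power of the class of the affine line (cf.~\cite{KuS}). By \cite{MP} there is a ring homomorphism from the Grothendieck ring over $\R$ to $\Z[t]$ which sends a smooth projective $X$ to $P_X$ and the affine line to $t$. Thus L-equivalent real varieties have the same polynomial $P_X$, and none of the pairs in Propositions~\ref{three} and~\ref{seven} is L-equivalent over $\R$. Over $\C$, derived equivalent abelian varieties that are not L-equivalent were found in \cite{Ef} and \cite{IMOU}.
\end{rem}

\section{Appendix: real abelian varieties and their lattices}\label{sectapp}

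The description of real abelian varieties by lattices with an involution goes back to Comessatti (cf.~\cite{GH}, \cite{Si}). We verify the two equivariant statements used in Section~\ref{sectdual}. By GAGA and Galois descent, a real variety is the same thing as a connected complex projective manifold with an antiholomorphic involution. Its morphisms are the holomorphic maps that commute with the involutions.

\begin{prop}\label{exist}
Let $\Lambda$ be a free $\Z$-module of finite rank with commuting actions of an involution $\sigma$ and of $\Gamma$. If $\Lambda^+_\Q\cong\Lambda^-_\Q$ as $\Q[\Gamma]$-modules, then $\Lambda$ is the lattice of a $\Gamma$-abelian variety.
\end{prop}

\begin{proof}
Choose a $\Gamma$-isomorphism $\phi:\Lambda^+_\Q\to\Lambda^-_\Q$. Define $J$ on $\Lambda_\Q=\Lambda^+_\Q\oplus\Lambda^-_\Q$ to be $\phi$ on the first summand and $-\phi^{-1}$ on the second. Then
\[
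 J^2=-1,\qquad J\gamma=\gamma J,\qquad J\sigma=-\sigma J .
\]
So $J$ makes $\Lambda_\R/\Lambda$ a complex torus on which $\gamma$ is holomorphic and $\sigma$ is antiholomorphic.

Choose a positive definite rational symmetric form on $\Lambda^+_\Q$, transport it to $\Lambda^-_\Q$ by $\phi$, and let $g$ be the orthogonal sum of the two forms. Then $g$ is $J$-invariant. Hence $\omega(x,y)=g(Jx,y)$ is a rational alternating form with $\omega(Jx,Jy)=\omega(x,y)$ and $\omega(x,Jx)>0$ for $x\ne0$. An integral multiple of $\omega$ is a Riemann form, so the torus is projective. The involution $\sigma$ is compatible with the group law and with $\gamma$, which are therefore defined over $\R$.
\end{proof}

\begin{prop}\label{duallat}
If $A$ is a $\Gamma$-abelian variety with lattice $\Lambda$, then the lattice of $\hat A$ is given by \eqref{hat}.
\end{prop}

\begin{proof}
By the Appell--Humbert theorem, taking the flat line bundle of a unitary character is an isomorphism of Lie groups
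\[
 \Hom(\Lambda,\R)/\Hom(\Lambda,\Z)=\Hom(\Lambda,U(1))\ \stackrel{\sim}{\longrightarrow}\ \hat A(\C).
\]
Complex conjugation acts on $\hat A(\C)$ by $L\mapsto\sigma^*\overline L$. On characters this is $\rho\mapsto\overline{\rho\circ\sigma}$, which lifts to $f\mapsto-f\circ\sigma$ on $\Hom(\Lambda,\R)$. The action $L\mapsto(\gamma^{-1})^*L$ corresponds to $\rho\mapsto\rho\circ\gamma^{-1}$, which lifts to $f\mapsto f\circ\gamma^{-1}$.
\end{proof}

\end{document}
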